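\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MVN}{\operatorname{MVN}}
\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Necessary and sufficient conditions in limit theorems for\\
empirical Fr\'echet means of independent\\ manifold-valued random variables}
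\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lindeberg central limit theorem, together with two converses, for empirical Fr\'echet means of triangular arrays on a complete Riemannian manifold. The observations need not share a mean, and nothing is assumed about cut loci or about Hessians of the individual squared distances. We also prove an approximation theorem, valid at all scales at once, which needs no smoothness or non-degeneracy of the energy function, and we show by example that its Lindeberg condition is sharp. For identically distributed observations with finite non-singular covariance this determines all limit laws under scalar normalization, and their domains of attraction. Up to linear maps, the limits are exactly the laws of $\nabla\Psi(Z)$, where $Z$ is standard normal and $\Psi\geq0$ is convex and positively homogeneous of some degree in $[1,2]$. All of them occur on real projective space.
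\end{abstract}

\section{Introduction}\label{sec:intro}

Following \citet{Frechet}, a mean of a random point $X$ in a metric space is a minimizer of the energy function $x\mapsto\Expect{\frac12\dist(x,X)^2}$. In Euclidean space the asymptotic theory of the corresponding empirical mean is complete: Lindeberg's condition yields normality, Feller's theorem supplies the converse, and the possible limit laws and their domains of attraction are known. On a Riemannian manifold the squared distance is neither convex nor smooth, and the theory initiated by \citet{BP03,BP05} has consisted of sufficient conditions.

For independent but non-identically distributed observations the basic result is Theorem~4 of \citet{KL}. Besides a Lindeberg condition and non-singularity of the aggregate Hessian, it requires a common Fr\'echet mean, linear growth of the aggregate energy, and second-moment and continuity conditions on the Hessians of the individual squared distances. Its proof is by Taylor expansion, so the cut loci of the observations have to stay away from the mean. We know of no later theorem which removes these requirements in the non-identically distributed case.

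Much more is known for identically distributed observations. The role of the cut locus was studied by \citet{HH}, \citet{BL} and \citet{EGHT}. \citet{LH}, completing work of \citet{LB}, proved that the cut locus of a Fr\'echet mean has probability zero. \citet{HLW} obtained a central limit theorem on compact manifolds for laws with a continuous density near the cut locus, and identified the resulting correction to the Hessian. \citet{QYY} showed that two further hypotheses of that theorem are automatic, and \citet{Pal} derived it from \citet[Theorem~5.23]{vdV}. When the Hessian degenerates, slower rates and non-normal limits appear; this is \emph{smeariness} \citep{HH,EH,HEH}. The most general result here is that of \citet{Nak}. Assuming a moment of order $2+\eta$ and an energy function of class $C^{1,\alpha}$, it gives asymptotic normality of the gradient of the energy at the empirical mean, and hence sufficient conditions for scaling limits.

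The present paper supplies conditions which are necessary as well as sufficient, and works with triangular arrays. Like \citet{LH} and \citet{Nak} we start from semiconcavity: a squared distance is a quadratic function minus a non-negative convex function (Section~\ref{sec:basic}). The observation driving everything else is that the mere existence of a minimum of the energy bounds the expected sum of these convex functions by a quadratic. This bound can replace all regularity assumptions. In Section~\ref{sec:linear} it yields a finite-sample inequality (Theorem~\ref{thm:linear}) showing that, near the mean, the empirical energy is close to its expectation plus a random linear function. Section~\ref{sec:euclid} collects what we need about minimizers of such tilted functions.

Section~\ref{sec:clt} contains the Lindeberg--Feller theorem (Theorem~\ref{thm:LF}). It concerns three statements: Lindeberg's condition, asymptotic quadratic behaviour of the aggregate energy, and asymptotic normality of the empirical mean. Under side conditions made precise there, any two of them imply the third. The direct part extends the theorem of Kendall and Le, dispensing with all the extra requirements listed above. In Section~\ref{sec:approx} we drop the quadratic behaviour too. Theorem~\ref{thm:approx} approximates the empirical mean by the minimizer of the energy tilted by a normal vector, and so carries Kendall and Le's idea of central \emph{approximation} over to non-normal laws. One might hope that Lindeberg's own condition suffices for this. It does not, and an example on the M\"obius band shows that our strengthening of it is sharp.

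Section~\ref{sec:iid} treats identically distributed observations. It characterizes $\sqrt n$-asymptotic normality (Corollary~\ref{cor:iid}), finds all limit laws and their domains of attraction under a second moment (Theorem~\ref{thm:class}), and shows that each of these laws occurs (Theorem~\ref{thm:realize}). The model for such a classification is that of \citet{Smirnov} for quantiles, extended to convex criteria on the line by \citet{Ferger}. Our normalizations are scalar. Thus when different directions have different rates we describe the slowest, and we do not recover the anisotropic limits which \citet{Nak} obtains under stronger hypotheses.

\section{Basic theory and notation}\label{sec:basic}

Let $\M$ be a complete connected smooth Riemannian manifold of dimension $d$. For each $n$ let $X_{n,1},\ldots,X_{n,n}$ be independent random points of $\M$ with finite second moments. The aggregate energy function and its empirical counterpart are
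\[
\phi_n(x)=\sum_{i=1}^n\Expect{\tfrac12\dist(x,X_{n,i})^2},\qquad
\hphi_n(x)=\sum_{i=1}^n\tfrac12\dist(x,X_{n,i})^2 .
\]
Fix a compact set $\mathcal O\subseteq\M$, and $\rho>0$ so small that the injectivity radius exceeds $5\rho$ at all points within distance $3\rho$ of $\mathcal O$. Our standing assumption is:
\begin{center}
\emph{the point $\origin_n\in\mathcal O$ minimizes $\phi_n$ over the closed ball of radius $\rho$ about $\origin_n$.}
\end{center}
Identify $T_{\origin_n}\M$ isometrically with $\R^d$, and use $\Exp_{\origin_n}$ to identify this ball with $\D=\{v\in\R^d:|v|\leq\rho\}$. Thus $\origin_n$ becomes $0$. Unless otherwise stated, $x_n$ is a measurably chosen minimizer of $\hphi_n$ over $\D$. Events of vanishing probability do not affect our limit theorems, so these cover global empirical Fr\'echet means whenever the latter are consistent.

Let $Y_i=Y_{n,i}$ be the initial velocity of a measurably chosen minimal geodesic running from $\origin_n$ to $X_{n,i}$ in unit time. Put
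\[
S_n=\sum_iY_i,\qquad s_n^2=\sum_i\Expect{|Y_i|^2}=2\phi_n(0),\qquad W_n=S_n/s_n ,
\]
where we suppose $s_n>0$, and let $V_n$ be the covariance matrix of $W_n$. Its trace is at most $1$. We write $\Expect{H;A}$ for the expectation of $H$ on the event $A$, and $o_P(1)$ for a term tending to zero in probability.

The only geometry we need in general is the following form of semiconcavity. The device of minimizing over an intermediate set of points is standard; compare \citet[Section~3]{LH}.

\begin{lemma}\label{lem:semi}
There are constants $\kappa\geq0$ and $C_0$, depending only on $\M$, $\mathcal O$ and $\rho$, as follows. If $\origin\in\mathcal O$, and $Y$ is the initial velocity of a minimal geodesic from $\origin$ to $y$ in unit time, then
\[
\tfrac12\dist(\Exp_\origin v,y)^2=\tfrac12|Y|^2-\ip Yv+\tfrac12(1+\kappa|Y|)|v|^2-G_Y(v)\qquad(v\in\D),
\]
where $G_Y$ is convex, non-negative and $C_0|Y|$-Lipschitz, and $G_Y(0)=0$. If $\M$ is flat we may take $\kappa=0$.
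\end{lemma}

\begin{proof}
Set $h(v)=\frac12\dist(\Exp_\origin v,y)^2-\frac12|v|^2$. We must show that $h$ has Lipschitz constant $O(|Y|)$, and that $h-\frac12\kappa|Y||v|^2$ is concave with supergradient $-Y$ at $0$. All bounds below are uniform in $\origin$ by compactness.

For $|Y|\leq3\rho$ the function $h$ is jointly smooth in $(v,Y)$ and vanishes identically when $Y=0$. So its first two $v$-derivatives are $O(|Y|)$. Also $\nabla h(0)=-Y$.

For $|Y|>3\rho$, every path from $\Exp_\origin v$ to $y$ crosses the sphere of radius $2\rho$ about $\origin$. Hence $h$ is the minimum, over $z$ in this sphere, of
\[
h_z(v)=\tfrac12\big(\dist(\Exp_\origin v,z)+\dist(z,y)\big)^2-\tfrac12|v|^2 .
\]
These functions are smooth, with first two derivatives $O(1+|Y|)=O(|Y|)$. Lipschitz bounds and concavity pass to minima. If $z$ lies on the given geodesic then $h_z(0)=h(0)$ and $\nabla h_z(0)=-Y$, which gives the supergradient.

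If $\M$ is flat then lifting to the universal cover exhibits $h$ as a minimum of affine functions.
\end{proof}

Write $G_i=G_{Y_i}$, $\hB_n=n+\kappa\sum_i|Y_i|$ and $B_n=\mathbb E[\hB_n]$. Summation gives
\begin{equation}\label{eq:decomp}
\hphi_n(v)-\hphi_n(0)=-\ip{S_n}v+\tfrac12\hB_n|v|^2-\sum_iG_i(v).
\end{equation}
The left-hand side has non-negative expectation. Since $G_i\geq0$, letting $v\to0$ shows that $\Expect{S_n}=0$, and then
\begin{equation}\label{eq:budget}
\big(\phi_n(v)-\phi_n(0)\big)+\sum_i\Expect{G_i(v)}=\tfrac12B_n|v|^2\qquad(v\in\D).
\end{equation}
Both terms on the left are non-negative, so each is at most $\frac12B_n|v|^2$. This is the bound mentioned in the introduction. Note that $n\leq B_n\leq n+\kappa\sqrt n\,s_n$, and that $\hB_n$ has standard deviation at most $\kappa s_n$.

The next lemma is the descent inequality of optimization theory. Its second part is the source of our converse of Feller type.

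\begin{lemma}\label{lem:descent}
Let $x$ be a local minimizer of $\hphi_n$ in the interior of $\D$. Then
\begin{equation}\label{eq:descent}
\hphi_n(v)\leq\hphi_n(x)+\tfrac12\hB_n|v-x|^2\qquad(v\in\D).
\end{equation}
If moreover $x$ minimizes $\hphi_n$ over $\D$ and $S_n/\hB_n\in\D$, then $|S_n|\leq\hB_n|x|$.
\end{lemma}

\begin{proof}
As $\hphi_n-\frac12\hB_n|v|^2$ is concave, \eqref{eq:descent} holds with some additional term $\ip p{v-x}$ on the right. Local minimality forces $p=0$. For the second part, \eqref{eq:descent} and \eqref{eq:decomp} give
\[
\hphi_n(0)-\tfrac12\hB_n|x|^2\leq\hphi_n(x)\leq\hphi_n(S_n/\hB_n)\leq\hphi_n(0)-\tfrac12|S_n|^2/\hB_n .\qedhere
\]
\end{proof}

\section{Linearization of the empirical energy function}\label{sec:linear}

Define the error $\Delta_n$ and its modulus $\omega_n$ by
\begin{equation}\label{eq:Delta}
\hphi_n(v)-\hphi_n(0)=\phi_n(v)-\phi_n(0)-\ip{S_n}v+\Delta_n(v),\qquad
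\omega_n(\delta)=\sup_{0<|v|\leq\delta}\frac{|\Delta_n(v)|}{|v|}.
\end{equation}
Because of the division by $|v|$, a bound on $\omega_n(\delta)$ controls all scales below $\delta$ simultaneously. This costs nothing for convex functions, since their difference quotients are monotone along rays. The treatment of monotone processes below follows \citet{Pollard}.

\begin{lemma}\label{lem:maximal}
Let $g_1,\ldots,g_n$ be independent random convex functions on $\{|v|\leq\delta\}$, vanishing at $0$, with square-integrable Lipschitz constants $L_i$. Then
\[
\mathbb E\bigg[\sup_{0<|v|\leq\delta}\frac1{|v|}\Big|\sum_i\big(g_i(v)-\Expect{g_i(v)}\big)\Big|\bigg]\leq C_d\Big(\sum_i\Expect{L_i^2}\Big)^{1/2},
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Fix a realization and put $L=(\sum_iL_i^2)^{1/2}$. For $0<t\leq\delta$ and unit vectors $\theta$, let $a(t,\theta)\in\R^n$ have coordinates $a_i=g_i(t\theta)/t$. Then $|a_i|\leq L_i$ and $|a(t,\theta)-a(t,\theta')|\leq L|\theta-\theta'|$. Each $a_i$ is non-decreasing in $t$, so for $t\leq t'$
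\[
|a(t',\theta)-a(t,\theta)|^2\leq A(t')-A(t),\qquad\text{where }A(t)=2\sum_iL_ia_i(t,\theta)\in[-2L^2,2L^2].
\]
Take a net of directions $\theta$, and for each of them subdivide the range of $A$. This shows that the number $\mathcal N(\eps L)$ of balls of radius $\eps L$ needed to cover all the $a(t,\theta)$ is $O(\eps^{-(d+1)})$ for $0<\eps\leq1$, with a constant depending only on $d$. For independent random signs $\sigma_i$, Dudley's chaining inequality bounds the conditional expectation of $\sup|\sum_i\sigma_ia_i|$ by a universal multiple of $L+\int_0^L\sqrt{\log\mathcal N(\eta)}\,d\eta$, which is $O(L)$. By symmetrization the required expectation is at most $2\Expect{\sup|\sum_i\sigma_ia_i|}$ (for both tools see \citealp[Sections~2 and~3]{Pollard}). Finally $\Expect L\leq\Expect{L^2}^{1/2}$.
\end{proof}

\begin{theorem}\label{thm:linear}
There is a constant $C$, depending only on $\M$, $\mathcal O$ and $\rho$, such that $\Expect{\omega_n(\rho)}\leq Cs_n$, and such that for all $0<\delta\leq\rho/(2\sqrt d)$ and $K>0$
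\[
\Expect{\omega_n(\delta)}\leq C\sqrt{KB_n\delta}+C\min\bigg\{\Big(\sum_i\Expect{|Y_i|^2;|Y_i|>K}\Big)^{1/2},\ \sum_i\Expect{|Y_i|;|Y_i|>K}\bigg\}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:decomp}, $\Delta_n$ is the centred sum of the convex functions $\frac12\kappa|Y_i||v|^2$ minus the centred sum of the convex functions $G_i$. Let $L_i$ be the larger of the two Lipschitz constants on $\{|v|\leq\delta\}$. Then $L_i\leq(C_0+\kappa\rho)|Y_i|$ for all $\delta\leq\rho$, and Lemma~\ref{lem:maximal} gives the first assertion.

Now let $\delta\leq\rho/(2\sqrt d)$. A non-negative convex function has Lipschitz constant on $\{|v|\leq\delta\}$ at most $\delta^{-1}$ times its maximum on $\{|v|\leq2\delta\}$. The latter ball lies in the convex hull of the $2d$ points $\pm2\sqrt d\,\delta e_j\in\D$, where $e_1,\ldots,e_d$ is the standard basis. Therefore, by \eqref{eq:budget},
\[
\sum_i\Expect{L_i}\leq B_n\delta+\frac1\delta\sum_{j,\pm}\sum_i\Expect{G_i(\pm2\sqrt d\,\delta e_j)}\leq(1+4d^2)B_n\delta .
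\]
Split each convex function according to whether $|Y_i|\leq K$ or $|Y_i|>K$. For the first parts,
\[
\sum_i\Expect{L_i^2;|Y_i|\leq K}\leq(C_0+\kappa\rho)K\sum_i\Expect{L_i}=O(KB_n\delta),
\]
and we apply Lemma~\ref{lem:maximal}. For the second parts we use either Lemma~\ref{lem:maximal} or the trivial bound $2\sum_i\Expect{L_i;|Y_i|>K}$.
\end{proof}

\section{Euclidean interlude: tilted minimizers}\label{sec:euclid}

Theorem~\ref{thm:linear} leads us to study minimizers of $\Phi(u)-\ip zu$, where $\Phi:\R^d\to[0,\infty]$ vanishes at $0$ but need not be convex. The Legendre transform $\Phi^*(z)=\sup_u(\ip zu-\Phi(u))$ is convex and non-negative, and $\Phi^*(0)=0$. Every minimizer is a subgradient of $\Phi^*$ at $z$. It therefore equals $\nabla\Phi^*(z)$ at points of differentiability, that is, almost everywhere in the interior of $\{\Phi^*<\infty\}$. To recover $\Phi^*$ from the law of a minimizer we use the uniqueness theorem of \citet{McCann}:
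\begin{quote}
\emph{If $Z$ has a density on $\R^d$, and $\Psi_1,\Psi_2$ are finite convex functions such that $\nabla\Psi_1(Z)$ and $\nabla\Psi_2(Z)$ have the same law, then $\nabla\Psi_1(Z)=\nabla\Psi_2(Z)$ almost surely.}
\end{quote}
In particular $\Psi_1=\Psi_2$ if $Z$ is a non-singular normal vector and both functions vanish at $0$.

We also need stability of minimizers under errors such as $\Delta_n$. Call $u$ an \emph{$\eps$-minimizer} for $(\Phi,z)$ if
\[
\Phi(u)-\ip zu-\eps|u|\leq\Phi(u')-\ip z{u'}+\eps|u'|\qquad\text{for all }u'.
\]
Stability holds for almost all $z$ without any further condition on $\Phi$, provided that we add a point at infinity to $\R^d$.

\begin{lemma}\label{lem:stable}
Let $\Phi_n:\R^d\to[0,\infty]$ satisfy $\Phi_n(0)=0$. There are a subsequence and a Borel map $T:\R^d\to\R^d\cup\{\infty\}$ such that the following holds along the subsequence for Lebesgue-almost all $z$. If $z_n\to z$, $\eps_n\to0$ and $u_n$ is an $\eps_n$-minimizer for $(\Phi_n,z_n)$, then $u_n\to T(z)$.
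\end{lemma}

\begin{proof}
Map $\R^d$ onto the open unit ball by $p=u/(1+|u|)$. Set $\Lambda_n(p)=\Phi_n(u)/(1+|u|)$, with $\Lambda_n=\infty$ on the unit sphere. Every sequence of extended-real functions on a separable metric space has a $\Gamma$-convergent subsequence \citep[Chapter~8]{DalMaso}. That is, along a subsequence there is a lower semicontinuous $\Lambda$ on the closed unit ball such that $\liminf\Lambda_n(p_n)\geq\Lambda(p)$ whenever $p_n\to p$, while $\Lambda_n(p_n)\to\Lambda(p)$ for some ``recovery sequence'' $p_n\to p$. Put $\Phi(u)=(1+|u|)\Lambda(p)$ and
\[
\Omega=\{z:\ip z\theta\leq\Lambda(\theta)\text{ for all unit vectors }\theta\}.
\]
This set is closed and convex, so its boundary is null. Write $J_n^\pm(u)=\Phi_n(u)-\ip{z_n}u\pm\eps_n|u|$. Then $J_n^-(u_n)\leq\inf J_n^+\leq0$, and both $J_n^\pm/(1+|u|)$ $\Gamma$-converge to $\Lambda(p)-\ip zp$.

Suppose $z\notin\Omega$, and choose $\theta$ with $\Lambda(\theta)<\ip z\theta$. A recovery sequence for $\theta$ shows that $\inf J_n^+\to-\infty$. Since $J_n^-(u)\geq-(|z_n|+\eps_n)|u|$, it follows that $u_n\to\infty$. So put $T(z)=\infty$.

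Suppose $z$ is interior to $\Omega$. Then $\Lambda(p)-\ip zp$ is positive on the unit sphere, hence on a neighbourhood of it. This shows that $\Phi^*(z)<\infty$. Together with $J_n^-(u_n)\leq0$ it also shows that $(u_n)$ is bounded. Comparison with recovery sequences shows that each limit point of $(u_n)$ minimizes $\Phi(u)-\ip zu$. So we may put $T(z)=\nabla\Phi^*(z)$ wherever this exists.
\end{proof}

As in \citet{KL}, closeness of laws on $\R^d$ is measured by $\widetilde W_1$, the Wasserstein distance for the metric $1\wedge|u-u'|$. We write $W_\chi$ for the Wasserstein distance for the chordal metric
\[
\chi(u,u')=\frac{|u-u'|}{\sqrt{(1+|u|^2)(1+|u'|^2)}}.
\]
It metrizes weak convergence on $\R^d\cup\{\infty\}$. If one of two sequences of laws is tight in $\R^d$, then their $W_\chi$-distance tends to zero exactly when their $\widetilde W_1$-distance does.

\section{Lindeberg--Feller theory for empirical Fr\'echet means}\label{sec:clt}

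In this section we take $r_n=s_n/B_n$ and suppose that $r_n\to0$, so that $\hB_n/B_n\to1$ in probability. When $s_n^2$ is of order $n$, the scale $r_n$ is of order $n^{-1/2}$. Set
\begin{equation}\label{eq:Phi}
\Phi_n(u)=\frac{\phi_n(r_nu)-\phi_n(0)}{r_ns_n},\qquad U_n=\frac{x_n}{r_n},
\end{equation}
and define $\widehat\Phi_n$ from $\hphi_n$ in the same way. By \eqref{eq:budget}, $\frac12|u|^2-\Phi_n(u)$ is convex and lies between $0$ and $\frac12|u|^2$. Hence $(\Phi_n)$ is relatively compact for locally uniform convergence.

Let $H_n$ be symmetric positive-definite matrices, with $H_n$ and $H_n^{-1}$ bounded. Consider these statements:
\begin{itemize}
\item[(L)] $s_n^{-2}\sum_i\Expect{|Y_i|^2;|Y_i|>\eps s_n}\to0$ for each $\eps>0$;
\item[(Q)] $\Phi_n(u)-\frac12\ip u{H_nu}\to0$ for each $u\in\R^d$;
\item[(N)] $\widetilde W_1\big(U_n,\MVN(0,H_n^{-1}V_nH_n^{-1})\big)\to0$.
\end{itemize}
Condition (Q) involves only the values of the aggregate energy at the single scale $r_n$. Condition (L) implies Feller's condition
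\begin{equation}\label{eq:feller}
\max_i\Expect{|Y_i|^2}/s_n^2\to0 .
\end{equation}
Under \eqref{eq:feller} we have $\max_i|\Expect{Y_i}|=o(s_n)$, so that (L) is equivalent to the same condition for the centred vectors $Y_i-\Expect{Y_i}$. Thus by the classical Lindeberg theorem, (L) implies that $W_n$ converges in law to $\MVN(0,V)$ along any subsequence on which $V_n\to V$.

\begin{theorem}[Lindeberg--Feller theorem for Fr\'echet means]\label{thm:LF}
In this setting:
\begin{enumerate}
\item[(i)] If {\rm(L)} and {\rm(Q)} hold and $(U_n)$ is tight, then $U_n=H_n^{-1}W_n+o_P(1)$ and {\rm(N)} holds. Here $x_n$ may be any local minimizer of $\hphi_n$.
\item[(ii)] If {\rm(L)} and {\rm(N)} hold and $V_n^{-1}$ is bounded, then {\rm(Q)} holds.
\item[(iii)] If \eqref{eq:feller} and {\rm(N)} hold, then $\max_i|Y_i|/s_n\to0$ in probability. If {\rm(Q)} holds as well, then so does {\rm(L)}.
\end{enumerate}
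\end{theorem}

\begin{proof}
In each part $(U_n)$ is tight, so $x_n$ is interior to $\D$ with probability tending to $1$. Apply Theorem~\ref{thm:linear} with $\delta=Rr_n$ and $K=\eps s_n$, and use the Cauchy--Schwarz inequality on the second term of the minimum. For large $n$ this gives
\[
\frac{\Expect{\omega_n(Rr_n)}}{s_n}\leq C\sqrt{\eps R}+C\Big(\sum_i\Prob{|Y_i|>\eps s_n}\Big)^{1/2}.
\]
Consequently the condition
\begin{equation}\label{eq:nojumps}
\sum_i\Prob{|Y_i|>\eps s_n}\to0\qquad\text{for each }\eps>0,
\end{equation}
which follows from (L), implies
\begin{equation}\label{eq:local}
\widehat\Phi_n(u)=\Phi_n(u)-\ip{W_n}u+o_P(1)\qquad\text{uniformly on bounded sets}.
\end{equation}

(i) By \eqref{eq:descent}, $\widehat\Phi_n(U_n+h)-\widehat\Phi_n(U_n)\leq\frac12(\hB_n/B_n)|h|^2$. The convergence in (Q) is locally uniform, by relative compactness. So \eqref{eq:local} gives, uniformly for bounded $h$,
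\[
\ip{H_nU_n-W_n}h+\tfrac12\ip h{H_nh}\leq\tfrac12|h|^2+o_P(1).
\]
The sequence $h=H_nU_n-W_n$ is tight, and substituting it yields $|h|^2=o_P(1)$. Now (N) follows by passing to subsequences on which $H_n$ and $V_n$ converge. Note that the representation $U_n=H_n^{-1}W_n+o_P(1)$ used (L) only through \eqref{eq:nojumps}.

(ii) From any subsequence extract another on which $H_n\to H$, $V_n\to V$, $\Phi_n\to\Phi$ locally uniformly, and $(U_n,W_n)\to(U,Z)$ in law. Here $Z$ is a non-singular normal vector. Since $\widehat\Phi_n(U_n)\leq\widehat\Phi_n(u)$ for each $u$, equation \eqref{eq:local} shows that almost surely $U$ minimizes $\Phi(u)-\ip Zu$. So the convex function $\Phi^*$ is finite almost everywhere, hence everywhere, and $U=\nabla\Phi^*(Z)$. By (N), $U$ has the law of $H^{-1}Z$. McCann's theorem gives $\Phi^*(z)=\frac12\ip z{H^{-1}z}$ and $U=H^{-1}Z$. Therefore
\[
\Phi(U)=\ip ZU-\Phi^*(Z)=\tfrac12\ip U{HU}\qquad\text{almost surely}.
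\]
As $\Phi$ is continuous and $U$ has full support, $\Phi(u)=\frac12\ip u{Hu}$ for all $u$. This proves (Q).

(iii) We may again argue along subsequences, and suppose that $H_n\to H$, $V_n\to V$ and $(U_n,W_n)\to(U,W)$ in law, with $U$ normal. Since $S_n/\hB_n=o_P(1)$, Lemma~\ref{lem:descent} gives $|W_n|\leq(\hB_n/B_n)|U_n|$ with probability tending to $1$. Hence $|W|\leq|U|$, and $\Expect{\exp(c|W|^2)}<\infty$ for some $c>0$.

By \eqref{eq:feller}, $W$ is a limit of row sums of a null array, so it is infinitely divisible. An infinitely divisible vector with non-zero L\'evy measure has $\Expect{\exp(\alpha|W|\log|W|)}=\infty$ for large $\alpha$ \citep[Theorem~26.1]{Sato}. So $W$ is normal, possibly degenerate. The normal convergence criterion for null arrays \citep[Theorem~5.15]{Kallenberg}, applied to each coordinate, now gives \eqref{eq:nojumps}. This proves the first assertion.

If (Q) holds, the proof of (i) gives $W=HU$, so $W$ has law $\MVN(0,V)$. Each coordinate of $W_n$ thus converges to a centred normal law whose variance is the limit of its variances. By Feller's theorem the centred summands of that coordinate satisfy Lindeberg's condition (this is trivial if the limiting variance is zero). Summing over coordinates gives (L).
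\end{proof}

Tightness is necessary for (N). Here are two situations in which it is automatic.

\begin{corollary}\label{cor:CLT}
Suppose that $r_n=s_n/B_n\to0$ and that {\rm(L)} holds. Then {\rm(N)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] {\rm(Q)} holds, and $\phi_n(v)-\phi_n(0)\geq cB_n|v|^2$ on $\D$ for some constant $c>0$.
\item[(b)] The $x_n$ are any local minimizers of $\hphi_n$ with $x_n\to0$ in probability, and
\begin{equation}\label{eq:Qplus}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{0<|v|\leq\delta}\frac{|\phi_n(v)-\phi_n(0)-\frac12B_n\ip v{H_nv}|}{B_n|v|^2}=0 .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Put $M_n=|S_n|+\omega_n(\rho)$. By Theorem~\ref{thm:linear}, $M_n/s_n$ is tight. In case (a), $\hphi_n(x_n)\leq\hphi_n(0)$ gives $cB_n|x_n|\leq M_n$. In case (b), note that \eqref{eq:Qplus} implies (Q). Let $c\in(0,1]$ bound the eigenvalues of the $H_n$ from below. Then \eqref{eq:Delta}, \eqref{eq:Qplus} and \eqref{eq:descent} give, with probability tending to $1$,
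\[
(c^2-o_P(1))B_n|x_n|^2-3M_n|x_n|\leq\hphi_n((1+c)x_n)-\hphi_n(x_n)\leq\tfrac12c^2\hB_n|x_n|^2 .
\]
In both cases $B_n|x_n|/s_n$ is tight, and Theorem~\ref{thm:LF}(i) applies.
\end{proof}

\begin{remark}
Case (b) contains Theorem~4 of \citet{KL}. We read their condition~2 as their proof uses it, with the individual Hessians existing throughout a ball about the mean. (Some such reading is needed. On the circle these Hessians equal $1$ off the cut locus, yet a positive density at the antipode alters the limiting variance; see \citealp{HH}.) With their normalized mean Hessian $\widetilde H_n$, condition~2 then gives
\[
\phi_n(v)-\phi_n(0)=\tfrac12s_n^2\ip v{\widetilde H_nv}+o(s_n^2)|v|^2
\]
uniformly on a fixed ball. Local minimality and their condition~4 make $\widetilde H_n$ uniformly positive-definite for large $n$. So our standing assumption holds, and $s_n^2=O(B_n)$ by \eqref{eq:budget}. With their condition~1 and $B_n\leq n+\kappa\sqrt n\,s_n$, this shows that $s_n^2$ and $B_n$ are both of order $n$. Thus \eqref{eq:Qplus} holds with $H_n=s_n^2\widetilde H_n/B_n$, and their condition~5 is (L). Their condition~3 is not needed.
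\end{remark}

\section{Central approximation without a Hessian}\label{sec:approx}

If (Q) fails then Theorem~\ref{thm:LF}(ii) tells us to look beyond normal approximations. Let $t_n(z)$ be a measurably chosen minimizer over $\D$ of the tilted energy
\[
v\mapsto\phi_n(v)-s_n\ip zv ,
\]
and let $Z_n$ have law $\MVN(0,V_n)$. The map $t_n$ is deterministic, and is uniquely determined almost everywhere.

\begin{theorem}[Central approximation at all scales]\label{thm:approx}
Suppose that $V_n^{-1}$ is bounded and that, for some positive sequence $\delta_n\to0$,
\begin{gather}
\inf_{\delta_n\leq|v|\leq\rho}\frac{\phi_n(v)-\phi_n(0)}{s_n|v|}\to\infty,\label{eq:sep}\\
\frac1{s_n^2}\sum_i\Expect{|Y_i|^2\,;\,|Y_i|>\eps\frac{s_n^2}{B_n\delta_n}}\to0\qquad\text{for each }\eps>0.\label{eq:Lplus}
\end{gather}
Then $x_n\to0$ in probability, and
\[
\sup_{r>0}\ W_\chi\Big(\frac{x_n}r,\frac{t_n(Z_n)}r\Big)\to0 .
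\]
Moreover $\chi(x_n/r_n,t_n(W_n)/r_n)\to0$ in probability for every positive sequence $(r_n)$.
\end{theorem}

\begin{proof}
Taking $|v|=\delta_n$ in \eqref{eq:sep} and \eqref{eq:budget} shows that $B_n\delta_n/s_n\to\infty$. So \eqref{eq:Lplus} implies (L). Theorem~\ref{thm:linear} with $K=\eps s_n^2/(B_n\delta_n)$ gives $\Expect{\omega_n(\delta_n)}\leq(C\sqrt\eps+o(1))s_n$. Hence $\eps_n=\omega_n(\delta_n)/s_n$ tends to $0$ in probability. The sequences $\omega_n(\rho)/s_n$, $W_n$ and $Z_n$ are tight. Therefore, by \eqref{eq:sep} and comparison with $v=0$, the points $x_n$, $t_n(W_n)$ and $t_n(Z_n)$ lie in $\{|v|\leq\delta_n\}$ with probability tending to $1$.

Let $(r_n)$ be arbitrary. Define $\Phi_n(u)$ by \eqref{eq:Phi} for $|u|\leq\delta_n/r_n$, and as $\infty$ elsewhere. With probability tending to $1$, both $x_n/r_n$ and $t_n(W_n)/r_n$ are $\eps_n$-minimizers for $(\Phi_n,W_n)$, and $t_n(Z_n)/r_n$ is a $0$-minimizer for $(\Phi_n,Z_n)$.

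From any subsequence extract another on which the exceptional probabilities are summable, Lemma~\ref{lem:stable} applies, $V_n\to V$, and $(W_n,\eps_n,x_n/r_n,t_n(W_n)/r_n)$ converges in law, the last two entries being regarded as points of $\R^d\cup\{\infty\}$. By Skorokhod's representation we may suppose that this convergence is almost sure. The limit $Z$ of $W_n$ has law $\MVN(0,V)$, which has a density. So Lemma~\ref{lem:stable} shows that the last two entries both converge to $T(Z)$. In the same way $t_n(Z_n)/r_n$ converges in law to $T(Z)$. Since the subsequence and $(r_n)$ were arbitrary, both assertions follow.
\end{proof}

\begin{remark}\label{rem:cases}
Conditions \eqref{eq:sep} and \eqref{eq:Lplus} hold in each of the following cases.
\begin{enumerate}
\item[(a)] Condition (L) holds, $s_n/B_n\to0$, and $\phi_n(v)-\phi_n(0)\geq cB_n|v|^2$ on $\D$. Take $\delta_n=\lambda_ns_n/B_n$, with $\lambda_n\to\infty$ slowly enough.
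\item[(b)] The $|Y_{n,i}|^2$ are uniformly integrable (as they are if $\M$ is compact), $\liminf s_n^2/n>0$, and $n^{-1/2}\inf_{\eta\leq|v|\leq\rho}(\phi_n(v)-\phi_n(0))\to\infty$ for each $\eta>0$. Here $s_n^2$ and $B_n$ are of order $n$, so \eqref{eq:Lplus} holds for every $\delta_n\to0$, while \eqref{eq:sep} holds if $\delta_n\to0$ slowly enough.
\end{enumerate}
Case (b) places no restriction on the shape of the energy near its minimum.
\end{remark}

We now show that \eqref{eq:Lplus} cannot be replaced by (L), nor even weakened from ``each $\eps$'' to ``some $\eps$'', and that the condition on $V_n$ cannot be omitted.

\begin{example}\label{ex:mobius}
Let $\M$ be the flat M\"obius band, the quotient of $\R^2$ by $(a,b)\mapsto(a+2,-b)$. Take $\origin_n=(0,0)$, $\rho=1/10$ and $\kappa=0$, so that $B_n=n$. Let $\ell=\ell_n\to\infty$ with $\ell=o(\sqrt n)$. With probability $\ell^{-2}$ let $X_{n,i}=(\xi,\ell)$, where $\xi$ is uniform on $[-2,2]$. Otherwise let $X_{n,i}=(\pm\frac12,0)$, with a fair random sign.

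Comparing the lifts of $(\xi,\ell)$ at heights $\pm\ell$, we find
\[
\tfrac12\dist\big((a,b),(\xi,\ell)\big)^2=\tfrac12(1+\zeta^2+\ell^2+b^2)-|\zeta-\ell b|,
\]
where $1+\zeta$ is the distance from $a$ to $\xi+4\mathbb Z$. For each $a$ the variable $\zeta$ is uniform on $[-1,1]$, and $\Expect{|\zeta-t|}=\frac12(1+t^2)-\frac12(|t|-1)_+^2$. Hence
\[
\phi_n(a,b)-\phi_n(0)=\tfrac n2\big\{(1-\ell^{-2})a^2+(|b|-1/\ell)_+^2\big\}.
\]
We have $s_n^2\sim5n/4$ and $V_n\to\operatorname{diag}(\frac15,\frac45)$, and (L) holds. With $\delta_n=2/\ell$, condition \eqref{eq:sep} holds, and so does \eqref{eq:Lplus} for $\eps=2$. The law of $\ell\,t_n(Z_n)$ converges to the uniform law on the two points $(0,\pm1)$.

On the other hand,
\[
\hphi_n(0,\pm1/\ell)-\hphi_n(0)=\frac n{2\ell^2}-\sum(1\mp\zeta_i-|\zeta_i|),
\]
the sum being over the observations at height $\ell$. After multiplication by $\ell/\sqrt n$, these two quantities converge jointly to independent centred normal variables of variance $2/3$. Apply Lemma~\ref{lem:maximal} to $G_i(v_0+v)-G_i(v_0)+\ip{Y_i}v$, with $v_0=(0,\pm1/\ell)$. It shows that the expected oscillation of $(\ell/\sqrt n)(\hphi_n-\phi_n)$ on the ball of radius $\eta/\ell$ about $v_0$ is $O(\eta)$. So for small fixed $\eta$ and large $n$, with probability at least $1/5$ we have $\hphi_n>\hphi_n(0)$ on both balls. On this event $\ell x_n$ is at distance at least $\eta$ from $(0,\pm1)$. Thus the conclusion of Theorem~\ref{thm:approx} fails.
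\end{example}

\begin{example}\label{ex:sphere}
On the unit two-sphere take identically distributed observations, equal to $\Exp_\origin(\pm ae_1)$ with probability $p/2$ each and to $\origin$ otherwise. Choose $\pi/2<a<\pi$ and $1-p+pa\cot a=0$. Then $V_n$ has rank one. The energy is smooth near $\origin$ and even in each coordinate. On the second axis it is a function of $\cos v_2$ with zero first derivative at $1$ and positive second derivative, since $\arccos^2$ has positive second derivative. So for some $c>0$
\[
(\phi_n(v)-\phi_n(0))/n=\tfrac12v_1^2+cv_2^4+O(v_1^2v_2^2+v_2^6).
\]
For small $\rho$ we are in case (b) of Remark~\ref{rem:cases}, and $\sqrt n\,t_n(Z_n)$ is tight because $Z_n$ is parallel to $e_1$. However
\[
\hphi_n(v)-\hphi_n(0)=\phi_n(v)-\phi_n(0)+\sqrt n\,\big(\xi_nv_1+\xi_n'v_2^2+O_P(|v|^3)\big),
\]
where $(\xi_n,\xi_n')$ has a non-singular normal limit. This expression equals $c+\xi_n'+o_P(1)$ at $(0,n^{-1/4})$, and is at least $-\xi_n^2-|\xi_n'|/4-o_P(1)$ for $|v|\leq\frac12n^{-1/4}$. So $n^{1/4}x_n$ does not tend to $0$ in probability, and again the conclusion fails.
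\end{example}

\section{Limit laws in the identically distributed case}\label{sec:iid}

Now let $X_1,X_2,\ldots$ be independent copies of $X$, with $\origin_n=\origin$ and corresponding tangent vector $Y$. The function
\[
F(v)=\tfrac12\Expect{\dist(\Exp_\origin v,X)^2-\dist(\origin,X)^2}
\]
is defined as soon as $\Expect{|Y|}<\infty$. Throughout this section we suppose that $F>0$ on $\D\setminus\{0\}$, and that $Y$ is not confined to a hyperplane. If $\Expect{|Y|^2}<\infty$ then $Y$ has a non-singular covariance matrix $\Sigma$, and Theorem~\ref{thm:approx} applies by Remark~\ref{rem:cases}(b).

In the following corollary the new part is necessity. Sufficiency can also be obtained from \citet[Theorem~5.23]{vdV} and \citet{LH}; compare \citet{Pal}.

\begin{corollary}\label{cor:iid}
Suppose only that $\Expect{|Y|}<\infty$. Then $\sqrt n\,x_n$ converges in law to a centred non-singular normal vector if and only if $\Expect{|Y|^2}<\infty$ and $F(v)=\frac12\ip v{Hv}+o(|v|^2)$ for some positive-definite $H$. The limiting covariance is then $H^{-1}\Sigma H^{-1}$.
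\end{corollary}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:CLT}(b), consistency being supplied by Theorem~\ref{thm:approx}.

For necessity, note that the proof that $\Expect Y=0$ needs only a first moment. By the law of large numbers, $\hB_n/n$ converges and $S_n/\hB_n\to0$. Lemma~\ref{lem:descent} therefore shows that $S_n/\sqrt n$ is tight. This forces $\Expect{|Y|^2}<\infty$. Indeed, if $\xi_i$ are symmetrized copies of a coordinate of infinite variance, then
\[
\mathbb P\Big[\Big|\sum_i\xi_i\Big|\geq t\sqrt n\Big]\geq\tfrac12\,\mathbb P\Big[\Big|\sum_i\xi_i\mathbb I[|\xi_i|\leq K]\Big|\geq t\sqrt n\Big],
\]
and for every $t$ the right-hand side tends to $\frac12$ as first $n$ and then $K$ tends to infinity.

Every positive-definite matrix has the form $H^{-1}\Sigma H^{-1}$ with $H$ positive-definite. So Theorem~\ref{thm:LF}(ii) gives $nF(u/\sqrt n)\to\frac12\ip u{Hu}$ locally uniformly. Take $n=\lfloor|v|^{-2}\rfloor$ and $u=\sqrt n\,v$ to obtain the expansion.
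\end{proof}

General limits are governed by the Legendre transform $F^*(z)=\max_{v\in\D}(\ip zv-F(v))$. For the elementary facts about regular variation used below, see \citet[Chapter~1]{BGT}.

\begin{theorem}[Limit laws and domains of attraction]\label{thm:class}
Suppose that $\Expect{|Y|^2}<\infty$, let $Z$ have law $\MVN(0,\Sigma)$, and let $(r_n)$ be any positive sequence. Then $x_n/r_n$ converges in law if and only if the limit
\[
\Psi(z)=\lim_{n\to\infty}\frac{\sqrt n}{r_n}F^*\Big(\frac z{\sqrt n}\Big)
\]
exists and is finite for all $z$. The limit law is that of $\nabla\Psi(Z)$. Unless this is the point mass at $0$, there is $q\in[1,2]$ such that $\Psi$ is positively homogeneous of degree $q$ and $(r_n)$ is regularly varying of index $-(q-1)/2$.
\end{theorem}

\begin{proof}
Write $\Psi_n(z)$ for the expression under the limit. It is convex and non-negative and vanishes at $0$, and $t_n(Z_n)/r_n$ has the law of $\nabla\Psi_n(Z)$. By Theorem~\ref{thm:approx} we may replace $x_n/r_n$ by $\nabla\Psi_n(Z)$. Pointwise convergence of finite convex functions is locally uniform and entails almost everywhere convergence of gradients. This proves sufficiency.

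Conversely, suppose that $\nabla\Psi_n(Z)$ converges in law. Then $\Psi_n(Z)\leq\ip Z{\nabla\Psi_n(Z)}$ is tight. For any $z_n$ we have $\Psi_n\geq\Psi_n(z_n)$ on a half-space containing $z_n$. If $(z_n)$ is bounded then $Z$ falls in this half-space with probability bounded away from zero, so $\Psi_n(z_n)$ is bounded. Hence $(\Psi_n)$ is locally bounded, and so relatively compact. For every limit point $\Psi$, the vector $\nabla\Psi(Z)$ has the given limit law. By McCann's theorem there is only one limit point.

Suppose $\Psi\not\equiv0$. Put $a(\tau)=\max_{|z|\leq\tau}F^*(z)$ and $A(t)=\max_{|z|\leq t}\Psi(z)$. By \eqref{eq:budget} there is $c>0$ such that
\begin{equation}\label{eq:abounds}
c\tau^2\leq a(\tau)\leq\rho\tau\qquad\text{for small }\tau .
\end{equation}
Fix $t$ with $A(t)>0$. Let $\tau\downarrow0$ and $n=\lfloor(t/\tau)^2\rfloor$, so that $\tau\sqrt n\to t$. Then, locally uniformly in $z$,
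\begin{equation}\label{eq:RV}
\frac{F^*(\tau z)}{a(\tau)}=\frac{\Psi_n(\tau\sqrt n\,z)}{\max_{|z'|\leq\tau\sqrt n}\Psi_n(z')}\to\frac{\Psi(tz)}{A(t)}.
\end{equation}
In particular $a(\lambda\tau)/a(\tau)\to A(\lambda t)/A(t)$ for all $\lambda>0$. This limit is multiplicative and monotone in $\lambda$, and equals $1$ at $\lambda=1$, so it is $\lambda^q$ for some $q$. Thus $a$ is regularly varying at $0$ with index $q$, and \eqref{eq:abounds} gives $1\leq q\leq2$. Also $A$ is everywhere positive, so \eqref{eq:RV} holds for all $t>0$. Its left-hand side does not involve $t$, whence $\Psi(tz)=t^q\Psi(z)$. Finally $r_n\sim\sqrt n\,a(1/\sqrt n)/A(1)$, which has the stated index.
\end{proof}

Normal limits correspond to quadratic $\Psi$. The power-law smeary limits of \citet{EH} have $1<q<2$, and the logarithmic examples of \citet{HEH} have $q=1$. To show that no further restriction on $\Psi$ is possible, we prescribe energy functions on $\RP^d$, the quotient of the unit sphere $S^d$ by the antipodal map. Functions on $\RP^d$ are regarded as even functions on $S^d$, and $dy$ denotes normalized volume.

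\begin{lemma}\label{lem:prescribe}
The operator $\mathcal Fm(x)=\int\frac12\dist(x,y)^2m(y)\,dy$ is injective on $L^\infty(\RP^d)$. Its range contains every continuous function $E$ which is smooth away from $\origin$ and satisfies, for each multi-index $\alpha$,
\begin{equation}\label{eq:symbol}
|\partial^\alpha E(v)|\leq C_\alpha|v|^{2-|\alpha|}/\log^2(1/|v|)
\end{equation}
on a fixed punctured neighbourhood of $\origin$. The norm $\|\mathcal F^{-1}E\|_\infty$ is bounded in terms of the $C_\alpha$ and bounds for $E$ and its derivatives outside that neighbourhood.
\end{lemma}

\begin{proof}
\emph{Injectivity.} By the Funk--Hecke theorem, an operator whose kernel depends only on distance acts as a scalar on the spherical harmonics of each degree $2k$. Use the variable $\sigma=\sin^2\dist(x,y)$ and the Rodrigues formula for Jacobi polynomials. The scalar for $\mathcal F$ is then a non-zero multiple of
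\[
\int_0^1(\arcsin\sqrt\sigma)^2\,\frac{d^k}{d\sigma^k}\Big[\sigma^{k+d/2-1}(1-\sigma)^{k-1/2}\Big]\,d\sigma .
\]
Now $(\arcsin\sqrt\sigma)^2=\sum_{j\geq1}b_j\sigma^j$ with summable $b_j>0$. After $k$ integrations by parts, the terms with $j<k$ vanish and all the others have the sign $(-1)^k$. So no eigenvalue is zero.

\emph{Reduction to the cosine transform.} Let $\mathcal C_l$ be the operator with kernel $|\ip xy|^{2l+1}$. The eigenvalues of the cosine transform $\mathcal C_0$ on even harmonics are non-zero, with modulus of exact order $(1+k)^{-(d+3)/2}$ \citep[Section~3.4]{Groemer}. The projection onto the harmonics of degree $2k$ has kernel bounded by $O((1+k)^{d-1})$. In particular $\mathcal C_0(L^\infty)$ contains all smooth functions, with a bound in terms of finitely many derivatives.

With $\Delta$ now the spherical Laplacian, direct calculation gives
\[
\big(\Delta+(2l+1)(2l+d)\big)\,\mathcal C_l=2l(2l+1)\,\mathcal C_{l-1}\qquad(l\geq1).
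\]
The eigenvalue $(2l+1)(2l+d)$ of $-\Delta$ belongs to an odd degree. So the operator in brackets is invertible on even functions, and its inverse is compact on $L^\infty$ by elliptic regularity. All these operators commute. Hence each $\mathcal C_l$ with $l\geq1$ is $\mathcal C_0$ composed with a compact operator.

Writing $s=\ip xy$, the kernel of $\mathcal F$ is $\frac{\pi^2}8+\frac12\arcsin^2s-\frac\pi2\arcsin|s|$. As a function of $(x,y)$ it is smooth except where $s=0$. Expanding $\arcsin|s|$, we find constants $c_l$, with $c_0=-\pi/2$, such that $\mathcal F-\sum_{l\leq L}c_l\mathcal C_l$ has a kernel of class $C^{2L+2}$. Its eigenvalues are then $O(k^{-2L-2})$. So for large $L$ it is $\mathcal C_0$ composed with an operator having a continuous kernel. Altogether $\mathcal F=\mathcal C_0(c_0I+\mathcal Q)$, with $\mathcal Q$ compact on $L^\infty$. Since $\mathcal F$ is injective, $c_0I+\mathcal Q$ is invertible by the Fredholm alternative. It remains to solve $\mathcal C_0m=E$ with $m$ bounded.

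\emph{Radon inversion.} Use the coordinates $x=(1,w)/\sqrt{1+|w|^2}$ centred at $\origin$. Condition \eqref{eq:symbol} is preserved by this change of coordinates and by multiplication by smooth functions. So a dyadic partition of unity expresses $E$ as a smooth function plus
\[
(1+|w|^2)^{-1/2}\sum_{j\geq1}4^{-j}g_j(2^jw),
\]
where the $g_j$ are smooth, are supported in the unit ball, and have $C^{d+3}$ norms $O(j^{-2})$. Fourier inversion in polar coordinates gives $g_j(w)=\int_{S^{d-1}}p_j(\theta,\ip\theta w)\,d\theta$, where
\[
p_j(\theta,t)=\frac1{2(2\pi)^d}\int_\R\widehat g_j(\lambda\theta)\,|\lambda|^{d-1}e^{i\lambda t}\,d\lambda .
\]
For $k=0,1,2$, the function $\widehat g_j(\lambda\theta)|\lambda|^{d-1}\lambda^k$ and its $(d+k)$th distributional derivative are finite measures of total variation $O(j^{-2})$. Hence $|\partial_t^kp_j|\leq Cj^{-2}(1+|t|)^{-d-k}$. Integration by parts then gives $p_j(\theta,\tau)=\frac12\int|\tau-t|\,\partial_t^2p_j(\theta,t)\,dt$. After rescaling and summing,
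\[
\sum_j4^{-j}g_j(2^jw)=\iint|\ip\theta w-t|\,\mu(\theta,t)\,dt\,d\theta,\qquad
\mu(\theta,t)=\tfrac12\sum_j(\partial_t^2p_j)(\theta,2^jt),
\]
and $|\mu|\leq C(1+|t|)^{-d-2}$. Parametrize $S^d$ by $y=(-t,\theta)/\sqrt{1+t^2}$. Surface measure is then $(1+t^2)^{-(d+1)/2}\,dt\,d\theta$, and
\[
|\ip xy|=\frac{|\ip\theta w-t|}{\sqrt{(1+|w|^2)(1+t^2)}} .
\]
So the non-smooth part of $E$ is a constant multiple of the cosine transform of the even part of $(1+t^2)^{(d+2)/2}\mu$, which is bounded. Each step gives a bound of the stated kind.
\end{proof}

\begin{theorem}[All the limit laws occur]\label{thm:realize}
Let $\Psi:\R^d\to[0,\infty)$ be convex, positively homogeneous of degree $q\in[1,2]$, and not identically zero. Let $Z$ be standard normal. There is a law on $\RP^d$, with a unique Fr\'echet mean $\origin$ and with density uniformly as close to $1$ as we please, whose global empirical Fr\'echet means satisfy
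\[
x_n/r_n\to A^{-1}\nabla\Psi(Z)\qquad\text{in law}
\]
for some positive sequence $(r_n)$ and some positive-definite matrix $A$.
\end{theorem}

\begin{proof}
The function $h=\Psi^{1/q}$ is non-negative and homogeneous of degree one, with convex sublevel sets. So it is the support function of a compact convex set $K$ containing $0$. We construct an energy function whose small sublevel sets have approximately the shape of $K$.

Let $K_k$ be the closed $2^{-k}$-neighbourhood of $K$. Choose $\gamma_k$ homogeneous of degree one, smooth away from $0$, and lying between the gauges of $K_k$ and $K_{k+1}$. Take radii $\rho_k\downarrow0$ with $2\rho_{k+1}<\rho_k$. Let $\gamma=\gamma_k$ for $2\rho_{k+1}\leq|v|\leq\rho_k$, and $\gamma=\gamma_1$ for $|v|\geq\rho_1$. On the remaining annuli take convex combinations of $\gamma_k$ and $\gamma_{k+1}$, using a fixed smooth cut-off in $|v|/\rho_{k+1}$. Set $\gamma(0)=0$. Then $\gamma(v)\geq c|v|$, and if the radii decrease fast enough then near $0$
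\begin{equation}\label{eq:gamma}
|\partial^\alpha\gamma(v)|\leq C_\alpha|v|^{1-|\alpha|}\log\log(1/|v|).
\end{equation}
Moreover, for each $k$ and all sufficiently small $t>0$,
\begin{equation}\label{eq:levels}
tK\subseteq\{\gamma\leq t\}\subseteq tK_k .
\end{equation}

Put $g(t)=t^{q/(q-1)}/\log^3(1/t)$ if $q>1$, and $g(t)=e^{-1/t}$ if $q=1$. On some interval $[0,t_0]$ this function is increasing and strictly convex, and $|t^jg^{(j)}(t)|\leq C_jt^2/\log^3(1/t)$ for all $j\geq0$. Let $g^*(\tau)=\max_{0\leq t\leq t_0}(\tau t-g(t))$. For small $\tau>0$ its derivative is the inverse function of $g'$, which is regularly varying at $0$ with index $q-1$. So $g^*$ is regularly varying with index $q$.

Let $\mathcal A$ be the compact convex set of symmetric matrices with spectrum in $[\frac12,2]$. Fix a smooth $\beta:\RP^d\to[0,1]$, equal to $1$ near $\origin$ and with sufficiently small support. For $A\in\mathcal A$ put, in normal coordinates,
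\[
E_A(v)=\beta(v)\,g(\gamma(Av))+1-\beta(v).
\]
This defines a function on $\RP^d$ which vanishes at $\origin$ and is positive elsewhere. By \eqref{eq:gamma} and the chain rule it satisfies \eqref{eq:symbol} uniformly in $A$, because the third power of the logarithm absorbs all powers of $\log\log$.

As $\tau\downarrow0$, the maximizers defining $E_A^*(\tau z)$ and $g^*(\tau)$ tend to $0$. So \eqref{eq:levels} gives, for each $z$, each $\eta>0$ and all small $\tau$,
\[
g^*\big(\tau h(A^{-1}z)\big)\leq E_A^*(\tau z)\leq g^*\big(\tau(h(A^{-1}z)+\eta)\big).
\]
Consequently
\begin{equation}\label{eq:attract}
E_A^*(\tau z)/g^*(\tau)\to\Psi(A^{-1}z).
\end{equation}

By Lemma~\ref{lem:prescribe} the functions $m_A=\mathcal F^{-1}E_A$ are uniformly bounded. For small $\eps>0$ consider the law with density proportional to $1+\eps m_A$. Since $\mathcal F1$ is constant, its energy function is a constant plus a positive multiple of $E_A$. So $\origin$ is its unique Fr\'echet mean. Let $\Sigma_A$ be the corresponding covariance matrix of $Y$.

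The map $A\mapsto m_A$ is weak-$*$ continuous, because it is bounded, $A\mapsto E_A$ is continuous, and $\mathcal F$ is injective. So $\Sigma_A$ is continuous in $A$. As $\eps\downarrow0$ it converges, uniformly in $A$, to the covariance $\sigma^2I$ belonging to the uniform law. For small $\eps$, therefore, $A\mapsto\sigma^{-1}\Sigma_A^{1/2}$ maps $\mathcal A$ continuously into itself. Brouwer's theorem provides $A$ with $\Sigma_A=\sigma^2A^2$.

Take the law given by this $A$. Its global empirical Fr\'echet means are consistent \citep[Theorem~2.3]{BP03}. By \eqref{eq:attract} and Theorem~\ref{thm:class}, after division by $\sqrt n\,g^*(1/\sqrt n)$ they converge in law to a positive multiple of the gradient of $z\mapsto\Psi(A^{-1}z)$ at $\sigma AZ$. This gradient is $\sigma^{q-1}A^{-1}\nabla\Psi(Z)$, and the constants may be absorbed into $r_n$.
\end{proof}

For example, take $q=1$ and let $\Psi$ be the support function of a polytope containing $0$. The rescaled empirical mean then converges to a law on the vertices of a linear image of that polytope, although the observations have an almost uniform density.

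\end{document}
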